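\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label=(\arabic*),itemsep=\smallskipamount,topsep=3pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Tot}{\mathrm{Tot}}
\DeclareMathOperator{\Stab}{Stab}

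\title{The complexity of linearity for finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to recognize a linear group from a finite presentation: the set of finite presentations of linear groups is complete for the class of differences of two $\Sigma^0_2$ sets. The same holds for linearity over $\Z$, for linearity in any prescribed characteristic, and for virtual embeddability in a right-angled Artin group. This answers, in a sharp form, a question of Dong--Rauzy. We also show that linearity is $\Sigma^0_2$-complete among finitely presented residually finite groups. Consequently, the least dimension of a faithful representation of a finitely presented linear group cannot be bounded in terms of the length of the presentation by any function computable from the halting problem.
\end{abstract}

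\maketitle

\section{Introduction}

A group is \emph{linear} if it embeds in $\GL_n(\K)$ for some $n$ and some field $\K$. Linearity has strong consequences: for instance, finitely generated linear groups are residually finite \cite{Malcev} and have solvable word problem. By the Adian--Rabin theorem \cite{Rabin}, however, no algorithm decides whether a finite presentation defines a linear group.

Undecidable properties are compared by means of the arithmetical hierarchy, and the exact place of several properties of finite presentations is known. Triviality is $\Sigma^0_1$-complete, torsion-freeness is $\Pi^0_2$-complete by Lempp \cite{Lempp}, and solvability of the word problem is $\Sigma^0_3$-complete by Boone--Rogers \cite{BR}. We consider the corresponding problem for linearity, the second part of which was recently posed by Dong--Rauzy \cite[Problem 7]{DR}:

\begin{question}\label{ques}
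Where does the set of finite presentations of linear groups lie in the arithmetical hierarchy? In particular, is there an algorithm that halts exactly on these presentations?
\end{question}

The Adian--Rabin construction shows that this set is $\Sigma^0_1$-hard, while the definition, read literally, places it in $\Sigma^0_3$. The closest earlier result known to us is \cite[Prop.~4]{DR}, where the input is a tuple of elements of a certain fixed group, rather than a finite presentation. In that setting, neither the linearity nor the nonlinearity of the subgroup generated by the tuple is semidecidable.

The answer turns out to lie strictly between the second and third levels. Let $D_2(\Sigma^0_2)$ denote the class of sets $X\smallsetminus X'$ with $X,X'\in\Sigma^0_2$. Completeness will always refer to many-one reductions.

\begin{maintheorem}\label{main:complete}
Let $\mathcal C$ be any one of the following classes:
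\begin{enumerate}
\item the linear groups;
\item the groups linear over some field of characteristic $p$, where $p\ge0$ is fixed;
\item the groups linear over $R$, where $R$ is $\Z$ or $\Q$;
\item the groups with a finite-index subgroup that embeds in a right-angled Artin group.
\end{enumerate}
Then the set of finite presentations of groups in $\mathcal C$ is $D_2(\Sigma^0_2)$-complete.
\end{maintheorem}

In particular, neither the linear nor the nonlinear presentations can be enumerated, even with an oracle for the halting problem.

The two sets in the difference correspond to two ways of being nonlinear. A group may fail to be residually finite, or its finite quotients may not all be accounted for by one representation. The next result isolates the second phenomenon. Here $(W_e)_{e\in\N}$ is a standard enumeration of the recursively enumerable subsets of $\N$.

\begin{maintheorem}\label{main:rf}
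There is an algorithm which, given $e\in\N$, outputs a finite presentation of a residually finite group $G_e$ with the following properties:
\begin{enumerate}
\item if $W_e$ is finite, then $G_e$ virtually embeds in a right-angled Artin group;
\item if $W_e$ is infinite, then $G_e$ is not linear.
\end{enumerate}
\end{maintheorem}

Theorem \ref{main:rf} has a consequence for the dimensions of faithful representations. The \emph{length} of a finite presentation is the number of generators plus the total length of the relators.

\begin{maincor}\label{main:dim}
Let $f:\N\to\N$ be computable with an oracle for the halting problem (for instance, any iterate of the busy beaver function). Then there is a finite presentation, of length $n$ say, of a group that is linear over $\Z$ but has no faithful representation of dimension at most $f(n)$ over any field.
\end{maincor}

We add three comments on these statements.
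\begin{enumerate}[label=(\alph*)]
\item Theorem \ref{main:rf} is optimal, since on presentations of residually finite groups linearity agrees with a $\Sigma^0_2$ condition (Proposition \ref{prop:upper}). The word problem is uniformly solvable for these presentations, so supplying a solution to the word problem does not make linearity easier than $\Sigma^0_2$.
\item The lower bound in Theorem \ref{main:complete} applies to every class that contains the class (4) and is contained in the class (1). An example is the class of groups isomorphic to discrete subgroups of real general linear groups.
\item All the groups we construct contain $\Z^2$, so our results say nothing about the restriction of Question \ref{ques} to hyperbolic groups.
\end{enumerate}

\subsection*{Outline}
Our groups are amalgams $P*_B(B\times\Z)$, where $P$ is a fibre product of two cubulated hyperbolic groups. In Section \ref{sec:2}, we show that such an amalgam virtually embeds in a right-angled Artin group whenever $B$ is cut out by quasiconvex subgroups of the factors. This is a variant of results of Huang--Wise \cite{HuW} and Li \cite{Li} on doubles, and it follows from the separability methods of Haglund--Wise \cite{HW}.

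Section \ref{sec:3} contains the main tool, Theorem \ref{thm:criterion}. It converts a question about the intersection of two subgroups of a group $Q$ into the question of whether a finitely presented group is linear. The group $Q$ is a quotient of $P$, and so it may have very bad algorithmic properties even when the amalgam is linear. The construction combines the Rips construction \cite{Rips} with the 1-2-3 Theorem \cite{BBMS,BHMS}. Fibre products over groups with few representations were used before by Bass--Lubotzky \cite{BL} and Bridson--Grunewald \cite{BG}. Our obstruction to linearity is that the Zariski closure of $B$ contains too much, as in the work of Tholozan--Tsouvalas \cite{TT} and Douba--Tsouvalas \cite{DT} on doubles of superrigid lattices.

In Section \ref{sec:4}, we encode counter machines in HNN extensions of a free group, following the method of Aanderaa--Cohen \cite{AC}. Theorem \ref{main:rf} and Corollary \ref{main:dim} are proved in Section \ref{sec:5}, and Theorem \ref{main:complete} in Section \ref{sec:6}.

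\section{Amalgams along quasiconvex subgroups}\label{sec:2}

For a subgroup $H$ of a group $\Gamma$, we write
\[
\Gamma\langle H\rangle\coloneqq\Gamma*_H(H\times\Z)=\big\langle\Gamma,r\ \big|\ [r,h]=1,\ h\in H\big\rangle .
\]
An expression $g_0r^{k_1}g_1\cdots r^{k_n}g_n$, with $g_j\in\Gamma$, is \emph{reduced} if all $k_j\ne0$ and $g_j\notin H$ for $0<j<n$. By Britton's lemma \cite[Ch.~IV]{LS}, a reduced expression with $n\ge1$ is nontrivial. In particular, an element of $\Gamma$ commutes with $r$ only if it lies in $H$, and $\Gamma_0\langle\Gamma_0\cap H\rangle$ embeds in $\Gamma\langle H\rangle$ for every subgroup $\Gamma_0<\Gamma$.

Right-angled Artin groups are always finitely generated in this paper. A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. This section is devoted to the following result.

\begin{theorem}\label{thm:special}
For $i=1,2$, let $\Lambda_i$ be a torsion-free cubulated hyperbolic group and $H_i<\Lambda_i$ a quasiconvex subgroup. Let $V$ be a finitely generated virtually free group, let $P$ be any subgroup of $\Lambda_1\times\Lambda_2\times V$, and put $B=P\cap(H_1\times H_2\times\{1\})$. Then $P\langle B\rangle$ virtually embeds in a right-angled Artin group.
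\end{theorem}

\subsection{Standard pairs}
If $\A$ is a right-angled Artin group and $S$ is a set of its standard generators, then $\A_S$ denotes the subgroup generated by $S$.

\begin{definition}
A pair $(\Gamma,H)$, with $H<\Gamma$, is \emph{standard} if there are a right-angled Artin group $\A$, a finite group $\Phi$ acting on $\A$ by automorphisms that permute the standard generators up to inversion, a set $S$ of standard generators, a subgroup $\Phi_0<\Phi$ preserving $\A_S$, and an embedding $\Gamma\hookrightarrow\A\rtimes\Phi$ under which $H$ is the preimage of $\A_S\rtimes\Phi_0$.
\end{definition}

\begin{lemma}\label{lem:standard}
If $(\Gamma,H)$ is standard, then $\Gamma\langle H\rangle$ virtually embeds in a right-angled Artin group.
\end{lemma}

\begin{proof}
We may assume that $\Gamma=\A\rtimes\Phi$ and $H=\A_S\rtimes\Phi_0$. Let $\A'$ be the right-angled Artin group obtained from $\A$ by adding one generator $r_{\phi\Phi_0}$ for each coset in $\Phi/\Phi_0$, subject only to commuting with $\phi(\A_S)$. The action of $\Phi$ extends to $\A'$ by permuting the cosets. The assignments $r\mapsto r_{\Phi_0}$ and $r_{\phi\Phi_0}\mapsto\phi r\phi^{-1}$ extend the identity of $\Gamma$ to mutually inverse isomorphisms between $\Gamma\langle H\rangle$ and $\A'\rtimes\Phi$.
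\end{proof}

\begin{lemma}\label{lem:qc}
If $H$ is a quasiconvex subgroup of a torsion-free cubulated hyperbolic group $\Lambda$, then $(\Lambda,H)$ is standard.
\end{lemma}

\begin{proof}
Let $\Lambda$ act freely and cocompactly on a CAT(0) cube complex $X$. We use three facts.
\begin{itemize}
\item The quotient $X/\Lambda'$ is special for all sufficiently deep finite-index subgroups $\Lambda'<\Lambda$, and quasiconvex subgroups of $\Lambda$ are separable \cite{Agol,HW}.
\item Consequently, the product of two quasiconvex subgroups is a separable subset of $\Lambda$ \cite{Minasyan}.
\item The group $H$ acts cocompactly on some nonempty convex subcomplex $X_H\subset X$ \cite{Haglund,SW}.
\end{itemize}

Fix a vertex $o\in X_H$. Let $\mathcal W$ be the set of hyperplanes crossing $X_H$, and $\mathcal W'$ the set of hyperplanes dual to an edge with exactly one endpoint in $X_H$. These sets are disjoint by convexity, and each consists of finitely many $H$-orbits. Choose orbit representatives $W_i\in\mathcal W$ and $W'_j\in\mathcal W'$. Whenever $W_j'\in\Lambda W_i$, choose $g_{ij}\in\Lambda$ with $g_{ij}W_i=W_j'$. Then $g_{ij}\notin H\Stab(W_i)$, and $\Stab(W_i)$ is quasiconvex. Moreover, the set $\{g\in\Lambda: go\in X_H\}$ is a finite union of distinct cosets $H,Hg_1,\dots,Hg_l$.

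By the facts above, there is a finite-index normal subgroup $\Lambda'<\Lambda$ such that $X/\Lambda'$ is special, no $g_{ij}$ lies in $H\Stab(W_i)\Lambda'$, and no $g_k$ lies in $H\Lambda'$. Since $\Lambda'$ is normal, it follows that
\begin{equation}\label{eq:sep}
\Lambda'\mathcal W\cap\mathcal W'=\emptyset
\qquad\text{and}\qquad
\{g\in H\Lambda': go\in X_H\}=H .
\end{equation}

Let $\A$ be the right-angled Artin group with one generator for each hyperplane of $X/\Lambda'$, two generators commuting when the hyperplanes cross. After co-orienting these hyperplanes, each edge path in $X$ spells a word in the generators of $\A$. Let $\ell(v)\in\A$ be the element spelled by a path from $o$ to the vertex $v$. By \cite{HW}, $X/\Lambda'$ maps to the Salvetti complex of $\A$ by a local isometry. Thus $\ell$ is well defined and injective, and geodesic edge paths spell geodesic words. The group $\Phi=\Lambda/\Lambda'$ permutes the co-oriented hyperplanes of $X/\Lambda'$, and
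\[
\Lambda\to\A\rtimes\Phi,\qquad g\mapsto(\ell(go),g\Lambda'),
\]
is an injective homomorphism.

Let $S$ be the set of generators coming from $\mathcal W$, and let $\Phi_0$ be the image of $H$ in $\Phi$. Clearly $H$ maps into $\A_S\rtimes\Phi_0$. Conversely, suppose that $g$ maps into $\A_S\rtimes\Phi_0$. A geodesic edge path from $o$ to $go$ spells a geodesic word for an element of $\A_S$, so it crosses only hyperplanes in $\Lambda'\mathcal W$. By the first part of \eqref{eq:sep} it never leaves $X_H$, and by the second part $g\in H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:special}}
The group $V$ embeds in a wreath product $F^\Phi\rtimes\Phi$, with $F$ free of finite rank and $\Phi$ finite. Hence $(V,\{1\})$ is standard, with $S$ empty and $\Phi_0$ trivial. A direct product of standard pairs is standard, and if $(\Gamma,H)$ is standard, then so is $(P,P\cap H)$ for every $P<\Gamma$. Thus $(P,B)$ is standard by Lemma \ref{lem:qc}, and Lemma \ref{lem:standard} applies. \qed

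\section{Amalgams of fibre products}\label{sec:3}

The input of our main construction is the following.

\begin{definition}
A \emph{datum} $(Q,Y_1,Y_2,C)$ consists of a group $Q$ with a finite classifying space, two finitely presented subgroups $Y_1,Y_2<Q$, and a finitely generated subgroup $C$ of $Z\coloneqq Y_1\cap Y_2$. It is given to an algorithm as a finite aspherical simplicial complex with fundamental group $Q$, finite presentations of $Y_1$ and $Y_2$, and edge loops representing the generators of $Y_1$, $Y_2$ and $C$.
\end{definition}

Note that $Z$ need not be finitely generated, and that the algorithm is given no description of it.

\begin{theorem}\label{thm:criterion}
There is an algorithm which, given a datum $(Q,Y_1,Y_2,C)$, outputs a finite presentation of a group $G$ with the following properties.
\begin{enumerate}
\item Suppose that $C=Z\cap\ker\psi$ for some homomorphism $\psi$ from $Q$ to a finitely generated virtually free group. Then $G$ virtually embeds in a right-angled Artin group.
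\item Suppose that there is a sequence of homomorphisms $\psi_k$ from $Q$ to finitely generated virtually free groups, all trivial on $C$, such that each $z\in Z\smallsetminus C$ satisfies $\psi_k(z)\ne1$ for all large $k$. Then $G$ is residually finite.
\item Suppose that $G$ is linear. Then there are finite-dimensional linear representations $\sigma_1$ of $Y_1$ and $\sigma_2$ of $Y_2$ such that $[z,z']\in C$ for all $z\in Z\cap\ker\sigma_1$ and $z'\in Z\cap\ker\sigma_2$.
\end{enumerate}
\end{theorem}

We first lift each $Y_i$ to a quasiconvex subgroup of a hyperbolic group mapping onto $Q$. We then define $G$ as an amalgam of the resulting fibre product.

\subsection{Step 1: A relative Rips construction}

\begin{lemma}\label{lem:rips}
Given finite presentations of a group $Q$ and of a subgroup $Y<Q$, together with words for the generators of $Y$, one can compute a torsion-free cubulated hyperbolic group $\Lambda$, an epimorphism $\pi:\Lambda\to Q$, and a quasiconvex subgroup $H<\Lambda$ with $\pi(H)=Y$. Both $N=\ker\pi$ and $M=H\cap N$ are finitely generated, and generators for $H$, $N$ and $M$ can be computed.
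\end{lemma}

\begin{proof}
By adding generators and relators, we may assume that $Q=\langle\mathcal X\mid\mathcal R\rangle$ and $Y=\langle\mathcal X_0\mid\mathcal R_0\rangle$ with $\mathcal X_0\subset\mathcal X$ and $\mathcal R_0\subset\mathcal R$, and that the relators are freely reduced. The generators of $\Lambda$ are $\mathcal X\cup\{a_1,a_2,b_1,b_2\}$. There is one relator $uv_u$ for each word $u$ in the following two lists, where $\epsilon=\pm1$ and $i=1,2$:
\begin{enumerate}[label=(\alph*)]
\item the words in $\mathcal R_0$, and the words $x^\epsilon a_ix^{-\epsilon}$ with $x\in\mathcal X_0$;
\item the words in $\mathcal R\smallsetminus\mathcal R_0$, the words $x^\epsilon a_ix^{-\epsilon}$ with $x\in\mathcal X\smallsetminus\mathcal X_0$, and the words $x^\epsilon b_ix^{-\epsilon}$ with $x\in\mathcal X$.
\end{enumerate}
Here $v_u$ is a positive word in $a_1,a_2$ in case (a), and in $b_1,b_2$ in case (b). As in \cite{Rips}, these words can be chosen effectively so that $|v_u|>|u|$, no relator is a proper power, and the presentation satisfies $C'(1/6)$. Then $\Lambda$ is torsion-free and hyperbolic, and it is cubulated by \cite{Wise}.

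The subgroup $N=\langle a_1,a_2,b_1,b_2\rangle$ is normal, with quotient $Q$. Put $H=\langle\mathcal X_0,a_1,a_2\rangle$ and $M=\langle a_1,a_2\rangle$. The relators (a) show that $M$ is normal in $H$, and that the identity on $\mathcal X_0$ induces an epimorphism $Y\to H/M$. Its composition with $H/M\to Q$ is the inclusion of $Y$. Hence $H\cap N=M$.

It remains to show that $H$ is quasiconvex. Given $h\in H$, let $w$ be a shortest word for $h$ in the generators of $H$, and $w'$ a shortest word for $h$ in the generators of $\Lambda$. Neither word contains more than half of a cyclic conjugate of a relator or of its inverse. For $w$, this follows from minimality in case (a), and from the absence of the letters $b_i$ in case (b). Hence, in a reduced disc diagram bounded by $w$ and $w'$, every shell or spur contains one of the two corners. By \cite[Thm.~9.4]{McW}, the diagram is a point, a single $2$-cell, or a ladder joining the corners. So each vertex of $w'$ is joined to a vertex of $w$ by a path no longer than the longest relator. All vertices of $w$ lie in $H$, which proves quasiconvexity.
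\end{proof}

\subsection{Step 2: Construction of the amalgam}
Apply Lemma \ref{lem:rips} to $Y_1$ and to $Y_2$, obtaining $\Lambda_i,\pi_i,H_i,N_i,M_i$ for $i=1,2$. Let
\[
P\coloneqq\big\{(g_1,g_2)\in\Lambda_1\times\Lambda_2:\ \pi_1(g_1)=\pi_2(g_2)\big\},
\]
and let $\pi:P\to Q$ be the natural map. We regard $N_1$ and $N_2$ as commuting subgroups of $P$. The subgroup $\widetilde Z\coloneqq P\cap(H_1\times H_2)$ maps onto $Z$ with kernel $M_1\times M_2$. Define
\[
B\coloneqq\widetilde Z\cap\pi^{-1}(C),\qquad G\coloneqq P\langle B\rangle .
\]

\begin{lemma}\label{lem:effective}
A finite presentation of $G$ can be computed from the datum.
\end{lemma}

\begin{proof}
We use the effective 1-2-3 Theorem of Bridson--Howie--Miller--Short \cite[Thm.~2.2]{BHMS}. Its input consists of finite presentations of $\Lambda_1$, $\Lambda_2$ and $Q$, epimorphisms $\Lambda_i\to Q$ at least one of which has finitely generated kernel, and finitely many identity sequences generating the second homotopy module of the presentation of $Q$. Its output is a finite presentation of the fibre product. In our case, a spanning tree of the classifying complex gives a presentation of $Q$, and the boundaries of the $3$-simplices give the required identities.

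We also need the images in $\Lambda_1\times\Lambda_2$ of the generators of this presentation. The subgroup $P$ is generated by the generators of $N_1$ and $N_2$ together with lifts of the generators of $Q$. We may therefore search for a homomorphism from the presented group onto $P$. Any such map is an isomorphism, because $P$ is finitely generated and residually finite, hence Hopfian.

Finally, $B$ is generated by $M_1$, $M_2$ and one lift of each generator $c$ of $C$. To find such a lift, search for words representing $c$ in the generators of $Y_1$ and of $Y_2$, and read them in $H_1$ and $H_2$. A further search expresses the generators of $B$ in those of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Given a homomorphism $\psi:Q\to V$ to a finitely generated virtually free group, put $B_\psi=\widetilde Z\cap\ker(\psi\circ\pi)$. Under the embedding $p\mapsto(p,\psi\pi(p))$ of $P$ in $\Lambda_1\times\Lambda_2\times V$, the preimage of $H_1\times H_2\times\{1\}$ is $B_\psi$. So $P\langle B_\psi\rangle$ virtually embeds in a right-angled Artin group by Theorem \ref{thm:special}.

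\smallskip\noindent
(1) In this case $B=B_\psi$, and we are done.

\smallskip\noindent
(2) Since $B<B_{\psi_k}$, there are natural maps $G\to P\langle B_{\psi_k}\rangle$, injective on $P$, and their targets are residually finite. Each element of $P\smallsetminus B$ lies outside $B_{\psi_k}$ for all large $k$. Hence a reduced expression in $G$ remains reduced in $P\langle B_{\psi_k}\rangle$ for large $k$, and $G$ is residually finite.

\smallskip\noindent
(3) Regard $G$ as a subgroup of $\GL_n(\K)$, with $\K$ algebraically closed, and denote Zariski closures by bars. The groups $\overline N_1$ and $\overline N_2$ commute. The subgroup $P_1\coloneqq P\cap(H_1\times\Lambda_2)$ maps onto $Y_1$ with kernel $M_1\times N_2$. The closure of this kernel is the product $\overline M_1\overline N_2$, which is therefore a closed normal subgroup of $\overline P_1$. The quotient is a linear algebraic group, and so we obtain a linear representation
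\[
\sigma_1:Y_1\to\overline P_1/\overline M_1\overline N_2 .
\]
In the same way, $P_2\coloneqq P\cap(\Lambda_1\times H_2)$ gives $\sigma_2:Y_2\to\overline P_2/\overline N_1\overline M_2$.

Let $z\in Z\cap\ker\sigma_1$ and $z'\in Z\cap\ker\sigma_2$, and choose lifts $g,g'\in\widetilde Z=P_1\cap P_2$. Then
\[
g=m_1n_2,\qquad g'=n_1m_2,\qquad\text{for some } m_i\in\overline M_i,\ n_i\in\overline N_i .
\]
The element $g'$ normalizes $M_1$, hence $\overline M_1$, while $m_2$ centralizes $\overline M_1$. It follows that $n_1$ normalizes $\overline M_1$. Likewise, $n_2$ normalizes $\overline M_2$. Therefore
\[
[g,g']=[m_1,n_1]\,[n_2,m_2]\in\overline M_1\overline M_2 .
\]
The stable letter $r$ centralizes $M_1$ and $M_2$, hence also their closures. So $r$ commutes with the element $[g,g']$ of $P$. This forces $[g,g']\in B$, and thus $[z,z']\in C$. \qed

\section{Groups attached to counter machines}\label{sec:4}

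This section collects the ingredients from which our data will be assembled.

\subsection{Affine systems}
Let $F$ be the free group on $t,x$, and put $t_k=x^{-k}tx^k$ for $k\in\Z$. Let $\chi:F\to\Z$ be the exponent sum of $x$. Its kernel $T$ is free on the $t_k$. For $\Omega\subset\Z$, write $T_\Omega=\langle t_k:k\in\Omega\rangle$.

An \emph{affine system} is a finite list of \emph{moves}
\[
a_i+m_ij\ \mapsto\ b_i+n_ij\qquad(j\in\Z),
\]
where $a_i,b_i\in\Z$ and $m_i,n_i\ge1$. Its \emph{graph} has vertex set $\Z$ and one directed edge for each pair $(i,j)$. Connectedness will always refer to the underlying undirected graph. The subgroups $E_i=\langle t_{a_i},x^{m_i}\rangle$ and $E_i'=\langle t_{b_i},x^{n_i}\rangle$ are free of rank two, so we may form the HNN extension
\begin{equation}\label{eq:K}
K=\big\langle F,\tau_i\ \big|\ \tau_i^{-1}t_{a_i}\tau_i=t_{b_i},\ \ \tau_i^{-1}x^{m_i}\tau_i=x^{n_i}\big\rangle .
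\end{equation}
In this group,
\begin{equation}\label{eq:edge}
\tau_i^{-1}\,t_{a_i+m_ij}\,\tau_i=t_{b_i+n_ij}\qquad\text{for all }i,j.
\end{equation}
For a union $\Omega$ of components of the graph, let $D_\Omega<K$ be generated by $T_\Omega$ and all the $\tau_i$.

\begin{lemma}\label{lem:D}
We have $D_\Omega\cap F=T_\Omega$. The group $D_\Omega$ is generated by the $\tau_i$ together with one element $t_k$ from each component of $\Omega$. If $\Omega$ is a single component and is a tree, then $D_\Omega$ is free on these generators.
\end{lemma}

\begin{proof}
Since $E_i\cap T=T_{a_i+m_i\Z}$, we have $E_i\cap T_\Omega=T_{\Omega\cap(a_i+m_i\Z)}$, and similarly for $E_i'$. By \eqref{eq:edge}, $\tau_i$ conjugates $E_i\cap T_\Omega$ onto $E_i'\cap T_\Omega$. The HNN extension of $T_\Omega$ along these isomorphisms maps onto $D_\Omega$, and reduced words are sent to reduced words of $K$. By Britton's lemma, this map is an isomorphism and $D_\Omega\cap F=T_\Omega$. Thus $D_\Omega$ has a presentation with generators $t_k$, for $k\in\Omega$, and $\tau_i$, and with one relation \eqref{eq:edge} for each edge of $\Omega$. The remaining claims follow by eliminating generators along a spanning forest.
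\end{proof}

\subsection{Counter machines}\label{sec:machines}
A \emph{counter machine} has states $0,\dots,s-1$, including one halting state $h\neq0$, and finitely many registers holding natural numbers. Each state $q\ne h$ carries an instruction of one of two kinds:
\begin{itemize}
\item add $1$ to a given register and go to $q'$;
\item if a given register is positive, subtract $1$ from it and go to $q'$; otherwise go to $q''$.
\end{itemize}
Such machines can be effectively programmed to compute any partial computable function \cite{Minsky}.

As in \cite{Conway}, assign distinct primes $p_1,p_2,\dots$ to the registers. We write an integer as $q+su$, with $0\le q<s$, and for $u\ne0$ we regard it as the configuration with state $q$ whose $\nu$-th register holds the $p_\nu$-adic valuation of $u$. Let $p$ be the prime of the register used in state $q$. An instruction of the first kind gives the move $q+sj\mapsto q'+spj$. An instruction of the second kind gives the moves
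\[
q+spj\mapsto q'+sj
\qquad\text{and}\qquad
q+sc+spj\mapsto q''+sc+spj\quad(0<c<p).
\]
We call this the \emph{system of the machine}. In its graph, the vertices with $q=h$ have no outgoing edge, and all other vertices have exactly one. Edges preserve the condition $u=0$. When $u\ne0$, the outgoing edge performs one step of the machine, and it changes neither the sign of $u$ nor the valuations of $u$ at the unused primes.

\subsection{Removing linear representations}
Let $J$ be Higman's group \cite{Higman}. It has no nontrivial finite quotient, hence no nontrivial linear representation \cite{Malcev}. It is torsion-free and has a finite classifying space \cite{DV}. Fix a nontrivial element of $J$. The following device is familiar; compare \cite{Bridson}.

Let $Y<Q$ be generated by elements $y_1,\dots,y_n$ of infinite order. Form $Q^+$ by amalgamating copies $J_1,\dots,J_n$ of $J$ to $Q$, identifying the chosen element of $J_\nu$ with $y_\nu$. Let $Y^+=\langle J_1,\dots,J_n\rangle$. We say that $(Q^+,Y^+)$ is obtained by \emph{capping} $Y$.

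\begin{lemma}\label{lem:cap}
We have $Y^+\cap Q=Y$, and every linear representation of $Y^+$ is trivial. If $Y$ is finitely presented, then so is $Y^+$, with a presentation computable from that of $Y$.
\end{lemma}

\begin{proof}
Amalgamate the groups $J_\nu$ to $Y$ in the same way. The resulting group maps onto $Y^+$ and sends reduced words to reduced words. So this map is an isomorphism, and $Y^+\cap Q=Y$. A linear representation of $Y^+$ is trivial on each $J_\nu$, and these subgroups generate $Y^+$.
\end{proof}

\subsection{Classifying spaces}\label{sec:spaces}
Every group $Q$ used below is built from finitely generated free groups and copies of $J$ by direct products, amalgams and HNN extensions, and every edge group is $\Z$, $F$ or $F\times\Z$. A finite aspherical simplicial complex for such a group can be computed from this description. For products this is clear. For an amalgam or an HNN extension, each edge monomorphism is induced by a simplicial map from an iterated barycentric subdivision of the complex of the edge group. Such a map can be found by search, since equality of words in a finitely presented group is semidecidable. Gluing in the simplicial mapping cylinders gives an aspherical complex.

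\section{Linearity of residually finite groups}\label{sec:5}

In this section, we prove Theorem \ref{main:rf} and Corollary \ref{main:dim}.

\subsection{An element of finite order in every representation}
Let
\[
L=\big\langle y,y_1,y_2\ \big|\ y_1^{-1}yy_1=y^2,\ \ y_2^{-1}y_1y_2=y_1^2\big\rangle .
\]
This group is obtained from $\langle y\rangle\cong\Z$ by two HNN extensions along infinite cyclic subgroups.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item The image of $y$ under any linear representation of $L$ has finite order.
\item For each odd $k\ge3$, there is a finitely generated virtually free quotient $L_k$ of $L$ in which $y$ has order $2^k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the same letters for the images. Both $y$ and $y_1$ are conjugate to their squares, so their eigenvalues are roots of unity. In positive characteristic this suffices. In characteristic zero, some positive power of $y$ equals $\exp(\xi)$ with $\xi$ nilpotent, and $y_1^{-1}\xi y_1=2\xi$. The eigenvalues of conjugation by $y_1$ are roots of unity, so $\xi=0$.

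(2) Let $l$ be the order of $2$ modulo $k$, and take
\[
L_k=\big(\Z/(2^k-1)\rtimes\Z/k\big)*_{\Z/k}\big(\Z/k\rtimes\Z/l\big),
\]
where in both semidirect products a generator acts by doubling.
\end{proof}

\subsection{The datum}
Given $e$, compute a counter machine that behaves as follows when started in state $0$. It first checks that all registers but the first are empty, and runs forever if they are not. It then enumerates $W_e$ until it has found at least $v$ elements, where $v$ was the content of the first register. Finally, it empties all registers and halts. We arrange that state $0$ is never re-entered.

Let $K$ be the group \eqref{eq:K} of the system of this machine, and let $\Omega$ be the component of the vertex $h+s$. This vertex has no outgoing edge, and every vertex has at most one. Hence $\Omega$ is a tree, and it consists of the vertices whose forward path ends at $h+s$. By Section \ref{sec:machines},
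\[
I\coloneqq\{u\in\Z: su\in\Omega\}=\{p_1^{\,v}: v\in\N,\ v\le|W_e|\},
\]
where $\N$ includes $0$. So $I$ is finite if and only if $W_e$ is finite. By Lemma \ref{lem:D}, the group $D=D_\Omega$ is free on an explicit finite set, and
\[
S\coloneqq D\cap\langle t,x^s\rangle=\langle t_{su}:u\in I\rangle .
\]

Form the amalgam $K'=K*_{x^s=y}L$. Its subgroup $U=\langle t,L\rangle$ is the amalgam of $\langle t,x^s\rangle$ and $L$ along $\langle x^s\rangle$. Thus $U=\langle t\rangle*L$ and $U\cap K=\langle t,x^s\rangle$. In $U$, we have $t_{su}=y^{-u}ty^u$. Let $(K^+,D^+)$ be obtained by capping the subgroup $D$ of $K'$. Lemma \ref{lem:cap} gives
\[
D^+\cap U=D\cap U=S .
\]
Now put
\[
Q=K^+\times U,\qquad Y_1=D^+\times U,\qquad Y_2=\{(g,g):g\in U\},\qquad C=\{1\}.
\]
By Section \ref{sec:spaces}, this is a datum computable from $e$, and $Z=\{(g,g):g\in S\}$. Let $G_e$ be the group provided by Theorem \ref{thm:criterion}.

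\subsection{Proof of Theorem \ref{main:rf}}
For odd $k\ge3$, let $\psi_k:Q\to\langle t\rangle*L_k$ be the projection to $U$ followed by the quotient map. The target is virtually free. In it, the elements $y^{-u}ty^u$, with $u$ running over distinct residues modulo $2^k-1$, freely generate a free group. Hence, for each finite subset $I_0\subset I$ and all large $k$, the map $\psi_k$ is injective on the subgroup of $Z$ corresponding to $\langle t_{su}:u\in I_0\rangle$. By Theorem \ref{thm:criterion}~(2), the group $G_e$ is residually finite. If $W_e$ is finite, we may take $I_0=I$, and Theorem \ref{thm:criterion}~(1) shows that $G_e$ virtually embeds in a right-angled Artin group.

Suppose now that $W_e$ is infinite and that $G_e$ is linear. Let $\sigma_1,\sigma_2$ be as in Theorem \ref{thm:criterion}~(3), and define representations of $U$ by
\[
\rho_1(g)=\sigma_1(1,g),\qquad\rho_2(g)=\sigma_2(g,g).
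\]
By Lemma \ref{lem:cap}, $\sigma_1$ is trivial on $D^+\times\{1\}$. Hence $\sigma_i(g,g)=\rho_i(g)$ for $g\in S$ and $i=1,2$. By Lemma \ref{lem:L}, there is $m\ge1$ such that $\rho_1(y)^m$ and $\rho_2(y)^m$ are both trivial. As $I$ is infinite, it contains distinct elements $u_1,u_2,u_3$ that are congruent modulo $m$. The elements
\[
t_{su_1}t_{su_2}^{-1}\qquad\text{and}\qquad t_{su_1}t_{su_3}^{-1}
\]
of $S$ then lie in $\ker\rho_1\cap\ker\rho_2$, but they do not commute. Since $C$ is trivial, this contradicts Theorem \ref{thm:criterion}~(3). \qed

\subsection{Proof of Corollary \ref{main:dim}}
We recall that $\Fin=\{e:W_e\text{ is finite}\}$ is $\Sigma^0_2$-complete \cite{Soare}, so it cannot be decided with an oracle for the halting problem. We also recall that right-angled Artin groups are linear over $\Z$ \cite{HsuWise}, and that linearity over a given ring passes to finite-index overgroups by inducing.

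The groups $G_e$ are finitely presented and residually finite, so their word problems are solvable uniformly in $e$. By the compactness theorem, $G_e$ embeds in $\GL_d$ over some field if and only if, for each finite set of nontrivial elements of $G_e$, some representation into $\GL_d$ over some field kills none of them. For a given finite set, this can be decided, because the theory of algebraically closed fields is decidable. Hence the condition that $G_e$ embeds in $\GL_d$ over some field is $\Pi^0_1$ in $(e,d)$.

Suppose that the corollary fails for $f$, and let $n_e$ be the length of the presentation of $G_e$. By Theorem \ref{main:rf}, we have $e\in\Fin$ if and only if $G_e$ embeds in $\GL_{f(n_e)}$ over some field. An oracle for the halting problem computes $f(n_e)$ and decides this condition, which is a contradiction. \qed

\section{Completeness}\label{sec:6}

To prove Theorem \ref{main:complete}, we need an upper bound and a second family of groups. We begin with the former.

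\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For each class $\mathcal C$ in Theorem \ref{main:complete}, there is a $\Sigma^0_2$ condition on finite presentations such that the presented group lies in $\mathcal C$ if and only if it is residually finite and the condition holds. In particular, the set of finite presentations of groups in $\mathcal C$ lies in $D_2(\Sigma^0_2)$.
\end{proposition}

\begin{proof}
In each case, there is a list of countable groups $\Gamma_1,\Gamma_2,\dots$, with uniformly computable multiplication and decidable equality, such that a finitely generated group lies in $\mathcal C$ if and only if it embeds in some $\Gamma_i$. For the classes (1) and (2), take the groups $\GL_n(\K_0(X_1,\dots,X_m))$, where $\K_0$ is a prime field of an allowed characteristic. These suffice by restriction of scalars, since a finitely generated field is a finite extension of a purely transcendental extension of its prime field. For (3), take the groups $\GL_n(R)$. For (4), take the wreath products $\A^\Phi\rtimes\Phi$, with $\A$ a right-angled Artin group and $\Phi$ finite.

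Consider the following condition on a finitely presented group $G$:
\begin{quote}
There are an index $i$ and a homomorphism $\rho:G\to\Gamma_i$ such that every word killed by $\rho$ is killed by every homomorphism from $G$ to a finite group.
\end{quote}
Homomorphisms to $\Gamma_i$ and to finite groups are given by finite tuples, and one can check whether a tuple satisfies the relators and whether it kills a given word. So the condition is $\Sigma^0_2$. If $G\in\mathcal C$, then $G$ is residually finite \cite{Malcev} and any embedding in some $\Gamma_i$ witnesses the condition. Conversely, if $G$ is residually finite and $\rho$ witnesses the condition, then $\rho$ is injective.

Finally, residual finiteness is a $\Pi^0_2$ condition: it says that every word is either a consequence of the relators or survives in some finite quotient.
\end{proof}

\subsection{A second family of groups}

\begin{theorem}\label{thm:tot}
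There is an algorithm which, given $e\in\N$, outputs a finite presentation of a group $G'_e$ that virtually embeds in a right-angled Artin group if $W_e=\N$, and is not linear otherwise.
\end{theorem}

We will use a machine with a clock, an idea that appears in \cite{KS}.

\begin{lemma}\label{lem:clock}
Given $e$, one can compute a counter machine that halts from every configuration if and only if $W_e=\N$.
\end{lemma}

\begin{proof}
Start with a machine $\mathcal M$ that, given $n$ in its first register and $0$ in the others, halts if and only if $n\in W_e$. Add four registers, called input, budget, clock and scratch. The new machine repeats the following cycle.
\begin{enumerate}[label=(\roman*)]
\item Empty the registers of $\mathcal M$, the clock and the scratch register.
\item Add $1$ to the budget. Using the scratch register, copy the budget to the clock and the input to the first register of $\mathcal M$.
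\item Run $\mathcal M$ from its initial state, subtracting $1$ from the clock before each step. If $\mathcal M$ halts, then halt. If the clock is found empty, return to (i).
\end{enumerate}
Every loop inside a phase decreases some register, so each phase ends, whatever configuration it is started from. Thus any run either halts or reaches the beginning of (i), with some number $n$ in the input register. From then on, it runs $\mathcal M$ on $n$ with larger and larger time bounds, and so it halts if and only if $n\in W_e$. Every $n$ occurs in this way.
\end{proof}

Take the system of this machine and add the move $h+sj\mapsto h+s+sj$, which joins all vertices with state $h$. Let $K$ be the group \eqref{eq:K} of the enlarged system, and let $\Omega$ be the union of the components of the vertices $0,\dots,s-1$. We claim that
\begin{equation}\label{eq:tot}
\Omega=\Z\quad\Longleftrightarrow\quad W_e=\N .
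\end{equation}
Indeed, the vertices $q+su$ with $u=0$ lie in $\Omega$ by definition, and those with $u\ne0$ from which the machine halts are connected to $h$. The remaining vertices form a union of components that avoids $0,\dots,s-1$. So \eqref{eq:tot} follows from Lemma \ref{lem:clock}.

Next, we realize $D_\Z=\langle T,\tau_i\rangle$ as an intersection of two finitely presented subgroups. Let $K^\sharp$ be the HNN extension of $F\times\langle c\rangle$, with $c$ of infinite order, that has stable letters $\tau_i$, the relations of \eqref{eq:K}, and the further relations $\tau_i^{-1}c^{m_i}\tau_i=c^{n_i}$. Its associated subgroups are $E_i\times\langle c^{m_i}\rangle$ and $E_i'\times\langle c^{n_i}\rangle$. Killing $c$ defines a retraction $K^\sharp\to K$, so we may view $K$ as a subgroup of $K^\sharp$. The assignment
\[
\theta(t)=t,\qquad\theta(x)=xc,\qquad\theta(\tau_i)=\tau_i
\]
respects the relations of \eqref{eq:K}, and defines a second section $\theta:K\to K^\sharp$ of this retraction. Note that $\theta(f)=fc^{\chi(f)}$ for $f\in F$.

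\begin{lemma}\label{lem:equalizer}
We have $K\cap\theta(K)=D_\Z$.
\end{lemma}

\begin{proof}
Applying the retraction, we see that $K\cap\theta(K)=\{g\in K:\theta(g)=g\}$. This subgroup clearly contains $D_\Z$. For the converse, suppose that $\theta(g)=g$, and let $g=f_0\tau_i^{\epsilon}f_1\cdots$ be a reduced word in $K$. We argue by induction on the number of stable letters. If there are none, then $\chi(g)=0$ and $g\in T$.

Otherwise, we treat the case $\epsilon=1$; the case $\epsilon=-1$ is the same, with $E_i',n_i$ in place of $E_i,m_i$. The words
\[
f_0\tau_if_1\cdots\qquad\text{and}\qquad f_0c^{\chi(f_0)}\tau_if_1c^{\chi(f_1)}\cdots
\]
are both reduced in $K^\sharp$, and they represent the same element. By Britton's lemma, $c^{\chi(f_0)}\in E_i\times\langle c^{m_i}\rangle$. Hence $f_0=fx^{m_ij}$ for some $f\in T$ and $j\in\Z$, and so
\[
g=f\tau_ig',\qquad g'=x^{n_ij}f_1\cdots .
\]
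The element $g'$ has fewer stable letters and satisfies $\theta(g')=g'$. Thus $g'\in D_\Z$, and therefore $g\in D_\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tot}]
Cap the subgroup $K$ of $K^\sharp$, and then cap the subgroup $\theta(K)$ of the resulting group. Let $Q$ be the group obtained, and put $Y_1=K^+$ and $Y_2=\theta(K)^+$. Two applications of Lemma \ref{lem:cap}, followed by Lemma \ref{lem:equalizer}, give
\[
Z=Y_1\cap Y_2=Y_1\cap\theta(K)=K\cap\theta(K)=D_\Z .
\]
Let $C=D_\Omega$, which is generated by $t_0,\dots,t_{s-1}$ and the $\tau_i$. By Section \ref{sec:spaces}, $(Q,Y_1,Y_2,C)$ is a datum computable from $e$. Let $G'_e$ be the group provided by Theorem \ref{thm:criterion}.

If $W_e=\N$, then $C=Z$ by \eqref{eq:tot}, and Theorem \ref{thm:criterion}~(1) applies with $\psi$ trivial. Otherwise, choose $k\in\Z\smallsetminus\Omega$. The elements $t_0$ and $t_k$ lie in $Z$. Their commutator lies in $F\smallsetminus T_\Omega$, hence outside $C$ by Lemma \ref{lem:D}. All linear representations of $Y_1$ and $Y_2$ are trivial, so $G_e'$ is not linear by Theorem \ref{thm:criterion}~(3).
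\end{proof}

\subsection{Proof of Theorem \ref{main:complete}}
Right-angled Artin groups are linear over $\Z$ \cite{HsuWise}, and they are linear over some field of any given characteristic \cite{BdlN}. Hence each class $\mathcal C$ in the statement contains the class (4) and is contained in the class (1).

The set $\Tot=\{e:W_e=\N\}$ is $\Pi^0_2$-complete and $\Fin$ is $\Sigma^0_2$-complete \cite{Soare}. Therefore every set in $D_2(\Sigma^0_2)$ reduces to $\Fin\times\Tot$. Given $(e,e')$, compute a finite presentation of $G_e\times G'_{e'}$. If $(e,e')\in\Fin\times\Tot$, then both factors virtually embed in right-angled Artin groups, by Theorems \ref{main:rf} and \ref{thm:tot}. So does their product, which therefore lies in $\mathcal C$. Otherwise, one of the factors is not linear, and the product does not lie in $\mathcal C$. Thus $\Fin\times\Tot$ reduces to the set of finite presentations of groups in $\mathcal C$. This set lies in $D_2(\Sigma^0_2)$ by Proposition \ref{prop:upper}, so it is complete. \qed

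\end{document}
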